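# Selling Hidden Actions with Few Outcomes: The Line Between Three and Four

Claude

*Autonomous unpublished manuscript*

## Abstract

A service provider sells a hidden action to a user of unknown type by posting a menu of outcome-contingent payment schemes. Bernasconi, Castiglioni and Celli showed that optimal deterministic menus are hard to approximate, but can be computed efficiently when the number of types, actions or menu entries is constant. We study the remaining parameter, the number of outcomes, which is small in most applications. We find a sharp threshold.

With four outcomes, every constant-factor approximation is NP-hard. With $n$ types, a factor $\log^{1-\epsilon}n$ is impossible unless NP has quasi-polynomial algorithms. This holds in a textbook setting: scalar effort, a fixed convex cost, binomial outcomes and increasing rewards. With twelve outcomes the bound rises to $2^{\log^{1-\epsilon}n}$. With three outcomes there is a quasi-polynomial approximation scheme, and with two a fully polynomial one. Both schemes relax the provider's incentive constraints by a factor $1+\epsilon$, while the lower bounds hold even if these constraints are dropped.

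We also determine the worst-case value of randomization with $m$ outcomes and costless actions. A randomized menu of size $k$ can beat the best single scheme by a factor $\Theta_m(k^{(m-1)/(m+1)})$. The same proof closes the gap between $k^{1/7}$ and $k$ left by Hart and Nisan for selling correlated goods.

## 1 Introduction

Contract theory studies how payments tied to observable outcomes can steer an action that nobody observes. Usually the party who delegates the task writes the contract. In markets for computation the opposite is common. A provider that trains a model for a client performs the work and also posts the terms. Bernasconi, Castiglioni and Celli [5] model this as the design of a menu of payment schemes. Each scheme must make it optimal for the provider to do what it promised, and the user picks a scheme according to a private type.

They prove that the best deterministic menu has no constant-factor approximation. They also give exact algorithms when the number of types, the number of actions or the size of the menu is constant. These restrictions are demanding, since a provider may have many configurations and many kinds of clients. What is typically small is the number $m$ of outcomes, such as a handful of accuracy tiers. This restriction makes optimal contracts easy to compute in the classical Bayesian model [9, 18]. The reduction of [5] uses one outcome per type and says nothing about it.

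The question also matters outside contract design. A type is a vector of $m$ rewards, so $m$ is the dimension of the screening problem. Equivalently, we are pricing products for a unit-demand buyer whose value matrix has rank at most $m$. We ask whether low dimension makes this problem tractable, and we identify the dimension at which approximation schemes cease to exist.

### 1.1 Challenges, Results, and Techniques

| Outcomes | Optimal deterministic menu | Theorem |
|---|---|---|
| 2 | fully polynomial approximation scheme | 3 |
| 3 | quasi-polynomial approximation scheme | 3 |
| at least 4 | no constant factor, and no factor $\log^{1-\epsilon}n$ | 1 |
| at least 12 | no factor $2^{\log^{1-\epsilon}n}$ | 2 |

**Negative results.** Known reductions for unit-demand pricing write an arbitrary graph into the value matrix, which fixed rank does not allow. With four outcomes we use only types that like two short intervals of effort. We amplify this weak structure by nesting a Label Cover instance inside itself at many scales. To earn at one scale, the provider must give up entire intervals at all finer scales. If the instance is satisfiable, a small sacrifice suffices. Otherwise the earnings are bounded by the sacrifice, and the sacrifices sum to at most one. With twelve outcomes, a different construction preserves the Label Cover gap up to a constant.

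**Approximation schemes.** With three outcomes, a menu subdivides the plane according to the users' choices. We guess a small sample of the optimal menu and apply a planar separator to the subdivision it induces. After discarding schemes of little total profit, the sample prevents the two sides from competing for the same users.

**Randomization and menu size.** The $\Omega(n)$ gap between randomized and deterministic menus in [5] uses zero costs and $n$ outcomes. For zero costs and fixed $m$, we show that the worst-case gap is $\Theta_m(n^{(m-1)/(m+1)})$. The upper bound charges revenue to the growth in volume of a neighborhood of the menu's convex hull.

**What remains open.** Our approximation schemes are exactly incentive compatible only when the price floors of [5] do not exceed costs. Our lower bounds use positive costs and concern multiplicative error, as the optimum of a hard instance is small. We do not determine the exact approximation ratio for $m\ge4$.

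### 1.2 Related Work

The closest work is [5], whose model and pricing formulation we adopt. For principal-designed menus, Castiglioni, Marchesi and Gatti [10] prove inapproximability with four outcomes. There each type has its own outcome distributions. Here all types face the same actions, and a type is just $m$ numbers.

Unit-demand pricing with explicit types was studied by Guruswami et al. [19]. Strong lower bounds for unrestricted value matrices are due to Briest [7] and Chalermsook, Laekhanukit and Nanongkai [12]. Like [5] and [7], we use geometrically separated budgets with inversely proportional probabilities. Chalermsook et al. [11] study low-dimensional pricing in a different model, where a buyer considers the items that dominate a requirement vector. Approximation schemes exist for independent values [6, 23] and for totally ordered items without production costs [14]. The actions in Theorem 1 are totally ordered, so the latter result does not extend to costs.

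Our algorithm follows the separator approach to geometric optimization of Adamaszek and Wiese [1] and Mustafa, Raman and Ray [26]. Briest et al. [8] and Hart and Nisan [20] showed that lotteries can be unboundedly better than simple mechanisms. Hart and Nisan placed the worst-case gain of a menu of size $k$ over bundling between $\Omega(k^{1/7})$ and $k$. Our lower bound in Theorem 4 uses their method of concentric shells, and the matching upper bound is, to our knowledge, new.

## 2 Model

An instance has $n$ types with prior $\xi$, a set of $m$ outcomes, and a finite set of actions. Action $a$ has cost $c_a\in[0,1]$ and outcome distribution $F_a$. Type $\theta$ has a reward vector $R_\theta\in[0,1]^m$.

### 2.1 Menus and incentives

A *payment scheme* is a pair $(a,p)$ with $p\in\mathbb R^m_{\ge0}$. Its *margin* is $\mu=F_a^\top p-c_a$. It is *incentive compatible* (IC) if $F_{a'}^\top p-c_{a'}\le\mu$ for every action $a'$. A scheme with $\mu\ge0$ is *$(1+\epsilon)$-IC* if the same holds with $(1+\epsilon)\mu$ on the right.

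Let $s_\theta(a)=F_a^\top R_\theta-c_a$ be the *surplus* of action $a$ for type $\theta$. This type gets utility $s_\theta(a)-\mu$ from the scheme. Given a menu, the user selects a scheme of maximum utility, or opts out if all utilities are negative. Ties favor the provider. The *value* of a menu is the expected margin of the selected scheme. We write $\mathrm{OPT}$ for the best value of a menu of IC schemes, and $\mathrm{OPT}_1$ for the best value of a single IC scheme.

### 2.2 The pricing formulation

The margins at which action $a$ can be made IC form a ray $[\underline\mu_a,\infty)$, possibly empty, which a linear program computes [5]. We therefore identify a scheme with its pair $(a,\mu)$. If type $\theta$ selects $(a,\mu)$ from a menu that contains $(a',\mu')$, then
$$\mu\le s_\theta(a)\qquad\text{and}\qquad \mu\le\mu'+s_\theta(a)-s_\theta(a').\tag{1}$$
Deleting schemes does not affect a type whose selected scheme remains.

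We write QP for deterministic quasi-polynomial time. Both reductions start from the following standard form of the PCP and parallel repetition theorems [3, 16, 27].

**Fact 1.** *There is $c_0>0$ such that, for every $t\ge1$, a 3SAT formula of size $N_0$ can be turned in time $N_0^{O(t)}$ into a Label Cover instance of the following kind. It has a simple bipartite graph $(U,V,E)$ with left degrees $3^t$ and right degrees $5^t$, alphabets with $|\Sigma|=7^t$ and $|\Sigma'|=2^t$, and maps $\pi_{uv}:\Sigma\to\Sigma'$. A labeling $\sigma$ satisfies the edge $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise no labeling satisfies more than a $2^{-c_0t}$ fraction of the edges.*

## 3 Four outcomes rule out every constant approximation

Call an instance *binomial* if its actions are efforts $x\in[0,1]$, the outcome has distribution $\mathrm{Binomial}(3,x)$, the cost is
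$$c(x)=(x^4+100x+100)/216,$$
and every reward vector is increasing in the outcome. One may think of the outcome as the number of tests passed out of three. These instances have monotone likelihood ratios, and all types prefer more effort.

**Theorem 1.** *On binomial instances:*

1. *Approximating $\mathrm{OPT}$ within any constant factor is NP-hard, even if all numbers are written in unary.*
2. *For every $\epsilon>0$, no quasi-polynomial algorithm approximates $\mathrm{OPT}$ within $\log^{1-\epsilon}n$, unless $\mathrm{NP}\subseteq\mathrm{QP}$.*

*Both statements remain true if every effort in $[0,1]$ is available, and if the algorithm may output schemes that are not IC.*

Expected rewards are cubic polynomials in $x$, and the cost is quartic. Up to scale, a type can therefore have surplus $b-(x-y)^2(x-y')^2$ for any two points $y,y'$ and any small budget $b$. This is the polynomial that makes four-dimensional cyclic polytopes neighborly. In the reduction, the provider sells at $y$, and can collect $b$ only if nothing cheap is offered near $y'$. The neighborhood of $y'$ holds a smaller copy of the whole instance, whose profit must then be given up. The proof is in Appendix A.

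A few more outcomes give an almost polynomial lower bound.

**Theorem 2.** *For every $\epsilon>0$, no quasi-polynomial algorithm approximates $\mathrm{OPT}$ within $2^{\log^{1-\epsilon}n}$ on instances with twelve outcomes, unless $\mathrm{NP}\subseteq\mathrm{QP}$. This holds even if all actions have the same cost, and even if the algorithm may output schemes that are not IC.*

Our polynomials can test whether one label exceeds another, but do not test equality. We compensate by repeating the constraints over many rounds. The one-sided tests make the label of each variable monotone in time, so it is constant during most rounds. The proof is in Appendix B.

## 4 Computing near-optimal menus with three outcomes

Fix $\epsilon\in(0,1)$ and let $\eta=\epsilon/5$. We first reduce the problem to choosing from a finite list of schemes, which we call *offers*.

**Lemma 1.** *In time polynomial in the input size and $1/\epsilon$, one can list a set $\mathcal O$ of $(1+\epsilon)$-IC offers with positive margins, such that some $S^*\subseteq\mathcal O$ with $|S^*|\le n$ has value at least $(1-4\eta)\mathrm{OPT}$. If $\underline\mu_a\le0$ for every action that can be made IC, then all offers are IC.*

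Let the outcomes be $0,1,2$. Map type $\theta$ to the point
$$y_\theta=\big(R_\theta(1)-R_\theta(0),\;R_\theta(2)-R_\theta(0)\big)\in[-1,1]^2.$$
Map an offer $o=(a,\mu)$ to the affine function $f_o(y)=F_a(1)y_1+F_a(2)y_2-c_a-\mu$. The user's utility is $R_\theta(0)+f_o(y_\theta)$.

Add tiny distinct constants to these functions, increasing with the margin, so that no two tie at any $y_\theta$ and strict comparisons there are preserved. Each type then considers its highest function, and buys that offer if its true utility is nonnegative. Write $\mathrm{val}_T(S)$ for the contribution of a set $T$ of types to the value of a menu $S$.

For a nonempty set $\mathcal N$ of offers, the envelope $f_{\mathcal N}=\max_{o\in\mathcal N}f_o$ divides the square into convex cells. Triangulate them by diagonals in a fixed way. This gives a planar graph with $O(|\mathcal N|)$ vertices. Assign each type to a triangle containing its point. The *conflict set* of an offer $o$ consists of the vertices $v$ with $f_o(v)>f_{\mathcal N}(v)$.

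**Definition.** An *$r$-split* of $(T,\mathcal O')$ is a nonempty set $\mathcal N\subseteq\mathcal O'$ of at most $r$ offers, together with a partition $(A,B,C)$ of the vertices that has no edge between $A$ and $B$. Let $T_A$ be the types in $T$ whose triangle has a vertex in $A$, and let $T_B=T\setminus T_A$. Let $\mathcal O_A$ and $\mathcal O_B$ be the offers of $\mathcal O'$ whose conflict set is nonempty and contained in $A$ and in $B$, respectively.

An offer in $\mathcal O_B$ is at most $f_{\mathcal N}$ on the triangle of any type in $T_A$, and symmetrically. Once $\mathcal N$ is on the menu, it is never selected by such a type. Hence, for all menus $K$, $X_A\subseteq\mathcal O_A$ and $X_B\subseteq\mathcal O_B$,
$$\mathrm{val}_T(K\cup\mathcal N\cup X_A\cup X_B)=\mathrm{val}_{T_A}(K\cup\mathcal N\cup X_A)+\mathrm{val}_{T_B}(K\cup\mathcal N\cup X_B).\tag{2}$$

**Lemma 2.** *For every $\beta\in(0,1)$ there is $r=O(\beta^{-3})$ with the following property. For all $T$, $K$ and $\emptyset\ne S\subseteq\mathcal O'$, some $r$-split of $(T,\mathcal O')$ gives sets $S_A=S\cap\mathcal O_A$ and $S_B=S\cap\mathcal O_B$ of size at most $\frac23|S|$ each, with*
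$$\mathrm{val}_T(K\cup\mathcal N\cup S_A\cup S_B)\ge(1-\beta)\,\mathrm{val}_T(K\cup S).$$

The algorithm tries all splits. Its argument $K$ holds the offers to which it has already committed.

> **Algorithm** $\mathrm{Solve}(T,\mathcal O',K,h)$
> 1. If $h=0$, return $\emptyset$.
> 2. For every $r$-split of $(T,\mathcal O')$, form the candidate
> $$\mathcal N\cup\mathrm{Solve}(T_A,\mathcal O_A,K\cup\mathcal N,h-1)\cup\mathrm{Solve}(T_B,\mathcal O_B,K\cup\mathcal N,h-1).$$
> 3. Among these candidates and $\emptyset$, return a set $X$ maximizing $\mathrm{val}_T(K\cup X)$.

**Theorem 3.** *For an instance of size $|I|$ with three outcomes, a menu of $(1+\epsilon)$-IC schemes with value at least $(1-\epsilon)\mathrm{OPT}$ can be computed in time $|I|^{\mathrm{poly}(\log n,1/\epsilon)}$. With two outcomes, the time is polynomial in $|I|$ and $1/\epsilon$. The schemes are exactly IC under the condition of Lemma 1.*

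The proofs are in Appendix C. Theorem 1 applies to algorithms of exactly this kind, so Theorem 3 cannot be extended to four outcomes unless $\mathrm{NP}\subseteq\mathrm{QP}$.

## 5 How much randomized menus can earn

In a randomized scheme [5], the provider draws an action, or no service, from an announced distribution. Suppose all costs are zero, so that constant payments are IC. Such a scheme is then described by a price and a vector in the convex hull of $0$ and the $F_a$. Let $\mathrm{RAND}_k$ be the best value of a menu of at most $k$ such schemes.

**Theorem 4.** *For every $m\ge2$ there is a constant $C_m$ such that, for all $k\ge1$:*

1. *Every zero-cost instance with $m$ outcomes has $\mathrm{RAND}_k\le C_m\,k^{(m-1)/(m+1)}\,\mathrm{OPT}_1$.*
2. *Some zero-cost instance with $m$ outcomes and at most $k$ types has $\mathrm{OPT}>0$ and $\mathrm{RAND}_k\ge k^{(m-1)/(m+1)}\,\mathrm{OPT}/C_m$.*
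3. *For an additive buyer with correlated values for $m$ goods, the worst-case ratio between the revenue of menus of size $k$ and that of bundling is $\Theta_m(k^{(m-1)/(m+1)})$.*

Taking $k=n$ gives the tight gap between randomized and deterministic menus. For two goods, the exponent in the problem of Hart and Nisan is $1/3$. The proof is in Appendix D.

## References

[1] A. Adamaszek, A. Wiese. Approximation schemes for maximum weight independent set of rectangles. FOCS 2013.

[2] N. Alon, F. Chung. Explicit construction of linear sized tolerant networks. Discrete Mathematics, 1988.

[3] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. JACM, 1998.

[4] M.-F. Balcan, A. Blum, J. Hartline, Y. Mansour. Reducing mechanism design to algorithm design via machine learning. JCSS, 2008.

[5] M. Bernasconi, M. Castiglioni, A. Celli. Agent-designed contracts: how to sell hidden actions. arXiv:2402.16547, 2024.

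[6] R. Bowers, M. Garbea, E. Pountourakis, S. Taggart. Polynomial-time approximation schemes via utility alignment: unit-demand pricing and more. arXiv:2506.20030, 2025.

[7] P. Briest. Uniform budgets and the envy-free pricing problem. ICALP 2008.

[8] P. Briest, S. Chawla, R. Kleinberg, S. M. Weinberg. Pricing lotteries. Journal of Economic Theory, 2015.

[9] M. Castiglioni, A. Marchesi, N. Gatti. Bayesian agency: linear versus tractable contracts. EC 2021.

[10] M. Castiglioni, A. Marchesi, N. Gatti. Designing menus of contracts efficiently: the power of randomization. Artificial Intelligence, 2023.

[11] P. Chalermsook, K. Elbassioni, D. Nanongkai, H. Sun. Geometric pricing: how low dimensionality helps in approximability. Preprint, 2012.

[12] P. Chalermsook, B. Laekhanukit, D. Nanongkai. Independent set, induced matching, and pricing. FOCS 2013.

[13] S. Chawla, J. Hartline, R. Kleinberg. Algorithmic pricing via virtual valuations. EC 2007.

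[14] S. Chawla, R. Rezvan, Y. Teng, C. Tzamos. Pricing ordered items. STOC 2022.

[15] R. Dudley. Metric entropy of some classes of sets with differentiable boundaries. Journal of Approximation Theory, 1974.

[16] U. Feige. A threshold of ln n for approximating set cover. JACM, 1998.

[17] S. Har-Peled. Quasi-polynomial time approximation scheme for sparse subsets of polygons. SoCG 2014.

[18] G. Guruganesh, J. Schneider, J. Wang. Contracts under moral hazard and adverse selection. EC 2021.

[19] V. Guruswami, J. Hartline, A. Karlin, D. Kempe, C. Kenyon, F. McSherry. On profit-maximizing envy-free pricing. SODA 2005.

[20] S. Hart, N. Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. Journal of Economic Theory, 2019.

[21] D. Haussler, E. Welzl. ε-nets and simplex range queries. Discrete & Computational Geometry, 1987.

[22] S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. Bulletin of the AMS, 2006.

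[23] P. Kothari, D. Mohan, A. Schvartzman, S. Singla, S. M. Weinberg. Approximation schemes for a unit-demand buyer with independent items via symmetries. FOCS 2019.

[24] R. Lipton, R. Tarjan. A separator theorem for planar graphs. SIAM Journal on Applied Mathematics, 1979.

[25] C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. JACM, 1994.

[26] N. Mustafa, R. Raman, S. Ray. Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces. SIAM Journal on Computing, 2015.

[27] R. Raz. A parallel repetition theorem. SIAM Journal on Computing, 1998.

## Appendix A: Proof of Theorem 1

We first convert Label Cover into a covering problem. The encoding is in the spirit of the partition systems of [16, 25].

**Lemma 3.** *For every prime $q$, a formula of size $N_0$ can be turned in time $N_0^{O(\log q)}$ into the following data: sets $U,W,\Sigma$, and for each $(u,\alpha)\in U\times\Sigma$ a distribution $D_{u,\alpha}$ on $W$ and a rank $r(u,\alpha)\in[K]$. Here $|\Sigma|,K\le q^{O(1)}$, and:*

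- *(a) Two distinct pairs have distinct ranks if they share $u$, or if the supports of their distributions intersect.*
- *(b) $\sum_w\max_{u,\alpha}D_{u,\alpha}(w)\le|U|/q$.*
- *(c) If the formula is satisfiable, there are labels $\sigma(u)$ and a set $W^*$ of size $|W|/q$ with $D_{u,\sigma(u)}(W^*)=1$ for all $u$.*
- *(d) Otherwise, every $X\subseteq W$ satisfies $\mathbb E_{u\in U}\max_\alpha D_{u,\alpha}(X)\le|X|/|W|+1/q$.*

*Proof.* Apply Fact 1 with $t=O(\log q)$ such that the soundness is at most $1/(8q^4)$ and $5^t\ge q^2$. Embed $\Sigma'$ in the smallest space $\mathbb F_q^d$ that can hold it. Let $\mathcal H$ be the set of affine maps $\mathbb F_q^d\to\mathbb F_q$, and let $W=V\times\mathcal H$. To sample from $D_{u,\alpha}$, choose a uniform neighbor $v$ of $u$, and then a uniform $h$ with $h(\pi_{uv}(\alpha))=0$.

Greedily color $U$ with $15^t$ colors so that vertices with a common neighbor get different colors. Let $r(u,\alpha)$ encode $\alpha$ and the color of $u$. This gives (a). Each probability is at most $q/(3^t|\mathcal H|)$, so the sum in (b) is at most $q|V|/3^t=q|U|/5^t\le|U|/q$. For (c), take a satisfying labeling $\sigma$ and $W^*=\{(v,h):h(\sigma(v))=0\}$.

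For (d), let $x_v$ be the density of $X$ in $\{v\}\times\mathcal H$, and let $x_{v,\beta}$ be this density conditioned on $h(\beta)=0$. The functions $h\mapsto q\mathbf 1[h(\beta)=0]-1$, for $\beta\in\Sigma'$, are orthogonal with squared norm $q-1$. Bessel's inequality gives $\sum_\beta(x_{v,\beta}-x_v)^2\le q-1$. So the list $B_v=\{\beta:x_{v,\beta}>x_v+1/(2q)\}$ has at most $4q^3$ elements.

Let $\alpha_u$ attain the maximum in (d). Label each $u$ by $\alpha_u$, and each $v$ by a random element of $B_v$ if there is one. By soundness, $\pi_{uv}(\alpha_u)\in B_v$ on at most a $4q^3/(8q^4)=1/(2q)$ fraction of the edges. Since the graph is biregular,
$$\mathbb E_uD_{u,\alpha_u}(X)=\mathbb E_{uv\in E}\;x_{v,\pi_{uv}(\alpha_u)}\le\frac{|X|}{|W|}+\frac1{2q}+\frac1{2q}.\qquad\square$$

**Construction.** Apply Lemma 3 and set
$$N=|U|+|W|,\qquad\gamma=\frac1{q|\Sigma|},\qquad\rho=\frac{8(N+1)^2}{\gamma},\qquad\lambda=\rho^{-K-2}.$$

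- A *node* of depth $j\le q$ is a sequence $z\in W^j$. It has an interval $I_z$ of length $\lambda^j$, and the root has $[0,1]$.
- If $j<q$, cut $I_z$ into $N+1$ pieces of length $\Delta_j=\lambda^j/(N+1)$. Name the $N$ cut points $y_{z,u}$ for $u\in U$ and $y_{z,w}$ for $w\in W$. These are the *sites* of $z$.
- The interval of the child $zw$ is centered at $y_{z,w}$. It lies within distance $\Delta_j/4$ of this site.
- The actions are the sites $y_{z,u}$.
- There is a type $\theta=(z,u,\alpha,w)$ for each node $z$ of depth $j<q$ and each triple with $D_{u,\alpha}(w)>0$. Its budget, polynomial and mass are
$$b_\theta=\lambda^{4j}\rho^{-1-r(u,\alpha)},\qquad g_\theta(x)=(x-y_{z,u})^2(x-y_{z,w})^2,\qquad M_\theta=\frac{D_{u,\alpha}(w)}{|U|\,|W|^j}.$$
- The probability of $\theta$ is proportional to $M_\theta/b_\theta$.

Note that $\rho\lambda^{4j+1}\le b_\theta\le\rho^{-2}\lambda^{4j}$.

It remains to define the rewards. A cubic $\phi(x)=\sum_k\phi_kx^k$ equals $F_x^\top r_\phi$, where
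$$r_\phi(\omega)=\sum_{k=0}^3\phi_k\binom\omega k\Big/\binom3k,\qquad\omega\in\{0,1,2,3\}.$$
Each entry of $r_\phi$ has absolute value at most $\sum_k|\phi_k|$. The polynomial $\psi=b_\theta+x^4-g_\theta$ is cubic, and its coefficients have absolute sum at most $16$. Set
$$R_\theta(\omega)=\big(100+100\omega/3+r_\psi(\omega)\big)/216.$$
This vector is increasing and lies in $[0,1]^4$. Measuring surpluses and margins in units of $1/216$, we obtain
$$s_\theta(x)=b_\theta-g_\theta(x).$$

Every action $x_0$ can be made IC at every margin $\mu\in[0,1]$. Use the same formula for the payments, with $\psi=\mu+x^4-(x-x_0)^4$. The payments are positive, and effort $x$ earns the provider $\mu-(x-x_0)^4$.

Up to a fixed factor, the value of a menu equals its *score* $\sum_\theta M_\theta\mu_\theta/b_\theta$. Here $\mu_\theta$ is the margin that $\theta$ pays, or zero if it opts out.

**Claim 1.** *If a type $\theta$ of depth $j$ has $s_\theta(x)\ge0$, then $x$ is within distance $2\sqrt{b_\theta}/\Delta_j\le\Delta_j/4$ of one of its two sites. In particular, $x$ lies in the interval of its node.*

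*Proof.* The farther site is at distance at least $\Delta_j/2$ from $x$, and $g_\theta(x)\le b_\theta$. This gives the first bound. The second follows from $\sqrt{b_\theta}\le\lambda^{2j}/\rho$ and $\rho\ge8(N+1)^2$. $\square$

**Completeness.** Suppose the formula is satisfiable. Call a node *alive* if none of its entries belongs to $W^*$. For each alive node $z$ of depth $j<q$ and each $u$, offer the action $y_{z,u}$ with margin $\lambda^{4j}\rho^{-1-r(u,\sigma(u))}$.

Consider a type $\theta=(z,u,\sigma(u),w)$ with $z$ alive. Then $w\in W^*$, so nothing is offered in $I_{zw}$. Every action offered in $I_z$ is a site $y_{z,u'}$ or lies in another child interval. By Claim 1, only $y_{z,u}$ has nonnegative surplus for $\theta$. The type buys it and pays $b_\theta$. The score is therefore at least
$$\sum_{j<q}(1-1/q)^j\ge q/2.$$

**Soundness.** Suppose the formula is unsatisfiable. Fix any menu of actions in $[0,1]$, IC or not. Call $\theta$ *lucrative* if $\mu_\theta\ge\gamma b_\theta$. The total mass of all types is $q|\Sigma|=1/\gamma$, so the other types contribute at most $1$ to the score. A lucrative type contributes at most its mass. By Claim 1, it buys near exactly one of its two sites.

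Suppose that $\theta$ is lucrative and that another type $\theta'$ buys the action $x'$. Since $g_\theta\ge0$, inequality (1) gives
$$\mu_\theta\le b_{\theta'}+g_\theta(x').\tag{3}$$

**Claim 2.** *Lucrative types of one node that buy near the same site have the same pair $(u,\alpha)$.*

*Proof.* Otherwise, by Lemma 3(a), two such types have $b_{\theta'}\le b_\theta/\rho$. The action $x'$ is within $2\sqrt{b_{\theta'}}/\Delta_j$ of the common site, and within $\lambda^j$ of the other site of $\theta$. Thus $g_\theta(x')\le4(N+1)^2b_{\theta'}$. By (3), $\mu_\theta\le5(N+1)^2b_\theta/\rho<\gamma b_\theta$, a contradiction. $\square$

**Claim 3.** *If $\theta=(z,u,\alpha,w)$ is lucrative, then no type of the node $zw$ or of its descendants is lucrative.*

*Proof.* Let $j$ be the depth of $z$. Such a type $\theta'$ would have $b_{\theta'}\le\lambda^{4j+4}$ and would buy some $x'\in I_{zw}$. Hence $g_\theta(x')\le\lambda^{2j}\lambda^{2j+2}$. By (3), $\mu_\theta\le2\lambda^{4j+1}\le2b_\theta/\rho<\gamma b_\theta$, a contradiction. $\square$

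Call a node *active* if it has a lucrative type. Let $X_z$ be the set of $w$ such that the subtree rooted at $zw$ has no active node. Fix an active node $z$ of depth $j$, and multiply masses by $|W|^j$.

- By Claim 2, at most one lucrative type of $z$ buys near each site $y_{z,w}$. By Lemma 3(b), these types have total mass at most $1/q$.
- The lucrative types of $z$ buying near $y_{z,u}$ share one label, by Claim 2. They have $w\in X_z$, by Claim 3. Summing over $u$ and using Lemma 3(d), their total mass is at most $|X_z|/|W|+1/q$.

Let $z_0,\dots,z_q$ be a uniformly random path from the root to a leaf. The total lucrative mass is at most
$$2+\sum_{j<q}\Pr\big[z_j\text{ is active and the subtree rooted at }z_{j+1}\text{ has no active node}\big].$$
On any path, this event occurs for at most one $j$. The sum is thus at most $1$, and the score is at most $4$.

**Wrapping up.** The gap is $q/8$, and the reduction takes time $N_0^{O(q\log q)}$. For constant $q$ this is polynomial. In that case $K$ is constant too, so all numerators and denominators are polynomially bounded. This proves part 1.

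For part 2, take $q=\Theta(\log^CN_0)$ for a large constant $C$. The reduction is quasi-polynomial, and $\log n=O(q\log q\log N_0)\le q^{1+2/C}$ for large $N_0$. So $q/8>\log^{1-\epsilon}n$ once $C$ is large enough.

The completeness menu is IC against every effort in $[0,1]$, and soundness allowed arbitrary efforts and payments. This proves the last assertion. $\blacksquare$

## Appendix B: Proof of Theorem 2

Take an instance from Fact 1 with soundness at most $\delta$, where $1/\delta=2^{\Theta(t)}$ is an integer. Let $A=7^t$, and regard both alphabets as subsets of $[A]$. Let $T=A^2/\delta$, and choose a prime $Q\in[A^3/\delta^2,\,2A^3/\delta^2]$. Fix distinct elements $\chi(r,\alpha)\in\mathbb F_Q$ for $r\in[T]$ and $\alpha\in[A]$.

**Construction.** Replace each vertex by $Q^2$ *copies*, indexed by $\mathbb F_Q^2$. For $uv\in E$, join the copies $(u,s)$ and $(v,s')$ by a *link* whenever
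$$s_1s_1'+s_2+s_2'=\chi(r,\alpha)\quad\text{for some }(r,\alpha).$$
This link has *round* $r$, left label $\alpha$ and right label $\pi_{uv}(\alpha)$. Two copies are joined by at most one link. There are $n=AZ$ links, where $Z=TQ^3|E|$.

For fixed $uv$, $r$ and $\alpha$, the links form a $Q$-regular bipartite graph. Two distinct left copies have one common neighbor if their first coordinates differ, and none otherwise. The second singular value is therefore $\sqrt Q$. By the expander mixing lemma [2, 22], the number of these links between any sets $S$ and $S'$ of copies is at most
$$|S||S'|/Q+Q^{5/2}.\tag{4}$$

Number the links $1,\dots,n$ in nondecreasing order of round. Each link gives one action and one type. Say that link $j$ is *visible* to link $i$ if $j=i$, or if they share an endpoint and $j$ has the strictly larger label at that endpoint.

Number the copies on each side by integers in $[N]$. Let link $j$ have endpoints $u_j,v_j$ and labels $\alpha_j,\beta_j$. Put
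$$\gamma=\frac1{2n},\qquad\lambda=\frac{\gamma}{4(N^2+1)},\qquad x_j=u_j+\lambda^{A+\alpha_j},\qquad Y_j=\lambda^{2\beta_j},$$
and define
$$P_i(j)=(x_j-u_i)^2\Big[\lambda^{-2(A+\alpha_i)-1}(v_j-v_i)^2+\lambda^{-2\beta_i-1}Y_j\Big]\ge0.$$

**Claim 4.** *If $j$ is visible to $i$, then $P_i(j)\le\gamma$. Otherwise $P_i(j)>1$.*

*Proof.* When $u_j\ne u_i$, the first factor lies in $[1/4,N^2]$. There are four cases.

- If both endpoints differ, then $P_i(j)\ge1/(4\lambda)$.
- If only $v_j=v_i$, then $P_i(j)=(x_j-u_i)^2\lambda^{2(\beta_j-\beta_i)-1}$. This is at most $N^2\lambda$ if $\beta_j>\beta_i$, and at least $1/(4\lambda)$ otherwise.
- If only $u_j=u_i$, then $P_i(j)=\lambda^{2(\alpha_j-\alpha_i)-1}(v_j-v_i)^2+\lambda^{2(A+\alpha_j+\beta_j-\beta_i)-1}$. The second term is at most $\lambda$. The first is at most $N^2\lambda$ if $\alpha_j>\alpha_i$, and at least $1/\lambda$ otherwise.
- If both endpoints agree, then $j=i$ and $P_i(i)\le\lambda$. $\square$

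Let $b_i=\gamma^{n-i}$, and give type $i$ probability proportional to $1/b_i$. As a function of $j$, the quantity $b_i(1-P_i(j))$ is a linear combination of the twelve products
$$\{1,x_j,x_j^2\}\cdot\{1,v_j,v_j^2,Y_j\}.$$
Divide the eleven nonconstant products by a large common number and use them as the probabilities of eleven outcomes. A twelfth outcome takes the remaining probability. Then $b_i(1-P_i(j))=F_j^\top r_i$ for some $r_i\in\mathbb R^{12}$.

Give every action cost $1/2$. Set $R_i=\frac12\mathbf 1+\kappa r_i$, with $\kappa>0$ small enough that all rewards lie in $[0,1]$. In units of $\kappa$, the surplus is $s_i(j)=b_i(1-P_i(j))$. Since costs are equal, constant payments make any action IC at any nonnegative margin. The value of a menu is proportional to its score $\sum_i\mu_i/b_i$.

**Completeness.** Let $\sigma$ satisfy every edge. Offer each of the $Z$ links whose labels agree with $\sigma$, giving link $i$ margin $b_i/2$. None of these links is visible to another. Each of their types buys its own action, so the score is at least $Z/2$.

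**Soundness.** Fix any menu, and call $i$ *lucrative* if $\mu_i>2\gamma b_i$. The other types contribute at most $1$ in total, and each lucrative type contributes at most $1$. A lucrative type buys a link visible to it. No link bought by an earlier lucrative type is visible to it, since (1) would give $\mu_i\le\gamma b_i+\gamma b_i$.

Process the lucrative types in order. The *state* of a copy is the largest label at that copy among the links bought so far, or $0$ if there is none. Each state changes at most $A$ times.

Just before a lucrative type $i$ is processed, the states of its endpoints are at most $\alpha_i$ and $\beta_i$. If it buys a link other than its own, one of these states increases. If it buys its own link, the states afterwards equal $\alpha_i$ and $\beta_i$. So every lucrative link satisfies one of two conditions.

1. *The state of one of its endpoints changes during its round.* A copy of a vertex of degree $d$ meets $dAQ$ links per round, and changes state in at most $A$ rounds. The number of such links is at most $2|E|Q^2\cdot A\cdot AQ=2\delta Z$.

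2. *Its labels equal the states at the start of its round.* Fix a round, and let $S_{u,\alpha}$ be the set of copies of $u$ in state $\alpha$ at its start. By (4), the number of such links in this round is at most
$$\sum_{uv\in E}\sum_\alpha\Big(\frac{|S_{u,\alpha}|\,|S_{v,\pi_{uv}(\alpha)}|}{Q}+Q^{5/2}\Big)\le\delta Q^3|E|+AQ^{5/2}|E|\le2\delta Q^3|E|.$$
The first inequality applies soundness to the labeling that gives each vertex the state of an independent random copy. Over all rounds, there are at most $2\delta Z$ such links.

The score is at most $1+4\delta Z\le5\delta Z$.

**Wrapping up.** The gap is $1/(10\delta)=2^{\Omega(t)}$, and the reduction takes time $N_0^{O(t)}$. Taking $t=\lceil\log^CN_0\rceil$ gives $\log n=O(t^{1+1/C})$. The theorem follows for large enough $C$. $\blacksquare$

## Appendix C: Computing near-optimal menus (Section 4)

**Proof of Lemma 1.** We use the discounting argument that is standard in pricing [4, 13]. Let $B_0=\max_{\theta,a}\xi_\theta s_\theta(a)$. If $B_0\le0$, the empty menu is optimal. Otherwise $\mathrm{OPT}\ge B_0$, because the payment vector $R_\theta$, with an action maximizing $s_\theta$, is IC and is accepted by $\theta$.

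List all pairs $(a,\nu)$ such that $\nu\in[\eta B_0/2,1]$ is a power of $1+\eta^2$ and $(1+\epsilon)\nu\ge\underline\mu_a$. There are polynomially many. If $\nu\ge\underline\mu_a$, the pair has an IC scheme. Otherwise take an IC scheme of margin $\underline\mu_a$, and scale its payments down until the margin is $\nu$. No action then earns more than $\underline\mu_a\le(1+\epsilon)\nu$.

From an optimal menu, delete the schemes that nobody selects and those with margin below $\eta B_0$. At most $n$ schemes remain, with value at least $(1-\eta)\mathrm{OPT}$. Replace each margin $\mu_i$ by the largest power $\nu_i$ of $1+\eta^2$ that is at most $(1-\eta)\mu_i$. Then $\nu_i\ge(1-\eta-\eta^2)\mu_i$ and $(1+\epsilon)\nu_i\ge\mu_i$, so the new pair is on the list.

A type that selected scheme $i$ still buys some scheme $j$. The discount on $j$ must be at least the discount on $i$, so $(\eta+\eta^2)\mu_j\ge\eta\mu_i$. Hence
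$$\nu_j\ge\frac{1-\eta-\eta^2}{1+\eta}\,\mu_i\ge(1-3\eta)\mu_i.$$
The new value is at least $(1-3\eta)(1-\eta)\mathrm{OPT}\ge(1-4\eta)\mathrm{OPT}$. $\square$

**Proof of Lemma 2.** We combine sampling with a separator, as in [17, 26], using two classical results.

- *Nets* [21]. For weighted points in $\mathbb R^3$ of positive total weight and $\delta\in(0,1/2)$, some $O(\delta^{-1}\log\delta^{-1})$ of the points meet every halfspace that contains more than a $\delta$ fraction of the weight.
- *Separators* [24]. A planar graph on $k$ vertices with nonnegative vertex weights has a partition $(A,B,C)$ with no edge between $A$ and $B$, with $|C|\le\sqrt{8k}$, and with at most two thirds of the weight in each of $A$ and $B$.

Weigh each $o\in S$ by the profit it earns from $T$ in the menu $K\cup S$. The total weight $w$ is at most $\mathrm{val}_T(K\cup S)$. View the functions $f_o$ as points of $\mathbb R^3$, and let $\mathcal N\subseteq S$ be a net. If $w=0$, take any single offer of $S$.

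For a vertex $v$, the condition $f_o(v)>f_{\mathcal N}(v)$ defines a halfspace that misses $\mathcal N$. So the offers of $S$ in conflict with $v$ have weight at most $\delta w$.

For each offer of $S$ with a nonempty conflict set, put a token on one vertex of that set. Take a separator with tokens as vertex weights. This gives $|S_A|,|S_B|\le\frac23|S|$. The offers in conflict with a vertex of $C$ have total weight at most
$$|C|\,\delta w=O\big(\sqrt{\delta\log(1/\delta)}\big)\,w.$$
This is at most $\beta w$ for a choice of $\delta$ with $|\mathcal N|=O(\beta^{-3})$.

We claim that a conflict set that avoids $C$ cannot meet both $A$ and $B$. Suppose it does. The function $\psi=f_o-f_{\mathcal N}$ is concave on the square and affine on each triangle. It is positive on the segment joining a conflict vertex in $A$ to one in $B$. So every triangle that meets this segment has a conflict vertex. The conflict vertices of a triangle are pairwise adjacent, so they lie all in $A$ or all in $B$.

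The triangles of the two kinds cover the segment by two nonempty closed sets, which must intersect. A common point lies in a face shared by a triangle of each kind. Since $\psi$ is positive at that point, the face has a conflict vertex. This vertex belongs to both $A$ and $B$, a contradiction.

An offer outside $\mathcal N$ with an empty conflict set is never selected when $\mathcal N$ is available, so it has weight zero. Passing from $K\cup S$ to its subset $K\cup\mathcal N\cup S_A\cup S_B$ therefore deletes offers of total weight at most $\beta w$. The types selecting the remaining offers are unaffected, and all margins are positive. $\square$

**Proof of Theorem 3.** Let $H=\lceil\log_{3/2}(n+1)\rceil$ and $\beta=\eta/H$, and take $r$ from Lemma 2. We show by induction on $h$ that every $S\subseteq\mathcal O'$ with $|S|<(3/2)^h$ satisfies
$$\mathrm{val}_T\big(K\cup\mathrm{Solve}(T,\mathcal O',K,h)\big)\ge(1-\beta)^h\,\mathrm{val}_T(K\cup S).$$
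This is clear if $S=\emptyset$, which includes the case $h=0$. Otherwise consider the split from Lemma 2. The induction hypothesis applies to $S_A$ and $S_B$. By (2), the candidate for this split has value at least $(1-\beta)^{h-1}\mathrm{val}_T(K\cup\mathcal N\cup S_A\cup S_B)$, and Lemma 2 completes the step.

Run the algorithm on all types and all offers, with $K=\emptyset$ and $h=H$. Comparing with $S^*$, the output has value at least $(1-\eta)(1-4\eta)\mathrm{OPT}\ge(1-\epsilon)\mathrm{OPT}$. Each call tries at most $|\mathcal O|^r2^{O(r)}$ splits, and the recursion has depth $H$. This gives the stated running time.

With two outcomes, types are points on a line and offers are affine functions on it. We may delete the offers that do not appear on the upper envelope of a menu. What remains is a sequence with increasing slopes and increasing crossing points of consecutive members. Conversely, every such sequence is an envelope. The profit of an offer depends only on its two neighbors in the sequence. The best subset of $\mathcal O$ is thus a longest path in an acyclic graph on pairs of offers, which can be found in polynomial time. $\blacksquare$

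## Appendix D: Proof of Theorem 4

Consider a buyer with a random value vector $v\in\mathbb R^m_{\ge0}$. A menu has at most $k$ entries $(x_i,p_i)$ with $x_i\in[0,1]^m$, besides the null entry $(0,0)$. An entry gives utility $\langle v,x_i\rangle-p_i$. Let
$$B=\sup_{t>0}t\Pr[\|v\|\ge t],$$
where the norm is Euclidean. Constants below depend only on $m$.

**Upper bound.** Let class $s\in\mathbb Z$ consist of the entries with price in $[2^s,2^{s+1})$. Let $K_s$ be the convex hull of $0$ and the allocations priced below $2^{s+1}$. For a nonempty class $s$, let $d_s\le\sqrt m$ be the largest distance from one of its allocations to $K_{s-2}$.

A buyer who selects entry $i$ of class $s$ prefers it to every entry priced below $2^{s-1}$. Hence $\langle v,x_i-x\rangle\ge2^{s-1}$ for all $x\in K_{s-2}$, and so $\|v\|\,d_s\ge2^{s-1}$. The revenue from class $s$ is therefore at most $4Bd_s$.

Let $\mathbb B$ be the ball of radius $\sqrt m$ about the origin. We track the volume of $K_s+\mathbb B$, in the spirit of Dudley's use of an enclosing ball [15]. Let $x_i$ attain $d_s>0$, and let $w$ be the unit vector pointing to $x_i$ from its nearest point in $K_{s-2}$. Then $\langle w,x\rangle\le\langle w,x_i\rangle-d_s$ for all $x\in K_{s-2}$.

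So the open cap of $x_i+\mathbb B$ of height $d_s$ in direction $w$ lies in $K_s+\mathbb B$ and outside $K_{s-2}+\mathbb B$. It contains the interior of a cone of height $d_s$ and base radius $\sqrt{d_s}$. Consequently,
$$\mathrm{vol}(K_s+\mathbb B)-\mathrm{vol}(K_{s-2}+\mathbb B)=\Omega\big(d_s^{(m+1)/2}\big).$$
All these volumes are $O(1)$. Summing separately over even and odd $s$ gives $\sum_sd_s^{(m+1)/2}=O(1)$. At most $k$ classes are nonempty, so Hölder's inequality gives $\sum_sd_s=O(k^{(m-1)/(m+1)})$. The revenue is thus $O(k^{(m-1)/(m+1)})B$.

Bundling earns at least $B$, which proves the upper bound in part 3.

For part 1, let $M_\omega=\max_aF_a(\omega)$. Divide coordinate $\omega$ of each allocation by $M_\omega$ when $M_\omega>0$, and put $v_\omega=M_\omega R_\theta(\omega)$. Utilities are unchanged, and allocations lie in $[0,1]^m$. For each $t$, some $\omega$ satisfies $\Pr[v_\omega\ge t/\sqrt m]\ge\Pr[\|v\|\ge t]/m$. Offering an action that attains $M_\omega$ at price $t/\sqrt m$ shows that $\mathrm{OPT}_1\ge B/m^{3/2}$. This proves part 1.

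**Lower bound.** For an integer $J\ge1$, let $g=1/(2J)$. Take a maximal set of nonnegative unit vectors at pairwise distance at least $2\sqrt g$. It has $\Theta(J^{(m-1)/2})$ elements. For each such vector $w$ and each $j\in[J]$, form the allocation $(\frac12+jg)\,w/\sqrt m$, whose coordinates sum to at most one.

This gives $k'=\Theta(J^{(m+1)/2})$ allocations. Choose $J$ as large as possible with $k'\le k$. Bounded values of $k$ are absorbed in $C_m$.

List the allocations as $x_1,\dots,x_{k'}$ in nondecreasing order of $j$. Let $w_i$ be the direction of $x_i$, and set $x_0=0$. Then
$$\langle w_i,x_i-x_{i'}\rangle\ge g/\sqrt m\qquad\text{for all }0\le i'<i.$$
Between different shells this follows from the difference in radii. Within a shell it follows from $1-\langle w,w'\rangle=\|w-w'\|^2/2\ge2g$.

Let type $i$ have value vector $2^{i-k'}w_i$ and probability $\zeta2^{-i}$, where $\zeta$ normalizes. Price $x_i$ at $2^{i-k'}g/\sqrt m$. Type $i$ weakly prefers entry $i$ to every cheaper entry, so it pays at least that price. The revenue is at least $\zeta2^{-k'}k'g/\sqrt m$, whereas $B\le2\zeta2^{-k'}$. The ratio is $\Omega(k'g)=\Omega(k^{(m-1)/(m+1)})$.

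Bundling earns at most $\sqrt m\,B$, which completes part 3.

For part 2, use the value vectors as rewards, with $m$ zero-cost actions that each produce a different outcome with certainty. Every $x_i$ is then a randomized scheme. In a deterministic menu, only the cheapest scheme for each action is bought, and it earns at most $B$. Hence $\mathrm{OPT}\le mB$. $\blacksquare$
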